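# Normalized ideals and the Picard group of integer-valued polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Spirito's decomposition theorems for $\operatorname{Pic}(\operatorname{Int}(D))/\operatorname{Pic}(D)$ along Jaffard and pre-Jaffard families. Each class in this quotient contains exactly one normalized ideal, and normalized ideals glue by intersection. The Jaffard case follows directly, with an explicit inverse. The pre-Jaffard case follows by removing one overring at a time, and needs neither compactness nor the theory of weak Jaffard families.

## 1. Introduction

Let $D$ be an integral domain with quotient field $K\neq D$, and put
$$R=\operatorname{Int}(D)=\{f\in K[X]: f(D)\subseteq D\}.$$
An *overring* is a ring between $D$ and $K$. An empty intersection of overrings means $K$. For an overring $A$, set
$$\mathcal P(D,A)=\operatorname{coker}\bigl(\operatorname{Pic}(A)\to\operatorname{Pic}(RA)\bigr),\qquad \mathcal P(D)=\mathcal P(D,D).$$
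Thus $\mathcal P(D,A)=\mathcal P(A)$ whenever $RA=\operatorname{Int}(A)$.

Call a set $\Theta$ of flat overrings, with $K\notin\Theta$, *admissible* if it is

- *complete*: $\mathfrak a=\bigcap_{T\in\Theta}\mathfrak aT$ for every ideal $\mathfrak a$ of $D$;
- *independent*: $TU=K$ for distinct $T,U\in\Theta$.

An admissible family is a *Jaffard family* if each nonzero element of $D$ is a unit in all but finitely many members. A member of some Jaffard family is a *Jaffard overring*. A *pre-Jaffard family* is an admissible family that is compact in the Zariski topology.

The *derived sequence* [S4] of an admissible family is defined by $\Theta_0=\Theta$ and
$$T_\gamma=\bigcap_{T\in\Theta_\gamma}T,\qquad 
\Theta_{\gamma+1}=\{T\in\Theta_\gamma: T\text{ is not a Jaffard overring of }T_\gamma\},$$
with $\Theta_\gamma=\bigcap_{\beta<\gamma}\Theta_\beta$ at limit ordinals. Completeness gives $T_0=D$.

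We prove the following two theorems.

**Theorem A.** *If $\Theta$ is a Jaffard family of $D$, extension of ideals induces an isomorphism*
$$\mathcal P(D)\cong\bigoplus_{T\in\Theta}\mathcal P(T),$$
*and there is a split exact sequence*
$$0\to\operatorname{Pic}(D)\to\operatorname{Pic}(\operatorname{Int}(D))\to\bigoplus_{T\in\Theta}\mathcal P(T)\to0 .$$

**Theorem B.** *Let $\Theta$ be an admissible family, for example a pre-Jaffard family, and let $\alpha$ be an ordinal. Suppose that, for each $T\in\Theta_1\setminus\Theta_\alpha$, we have $\operatorname{Int}(D)T=\operatorname{Int}(T)$ and $\mathcal P(T)$ is a free abelian group. Then there is an exact sequence*
$$0\to\bigoplus_{T\in\Theta\setminus\Theta_\alpha}\mathcal P(T)\to\mathcal P(D)\to\mathcal P(D,T_\alpha)\to0 .$$
*In particular, if $\Theta_\alpha=\emptyset$, then $\mathcal P(D)\cong\bigoplus_{T\in\Theta}\mathcal P(T)$.*

### Previous results

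For a one-dimensional Noetherian domain and its localizations at maximal ideals, the exact sequence of Theorem A is classical [CC, Theorem VIII.1.9]. Spirito proved it for all Jaffard families [S1, Theorem 4.7].

Spirito also proved Theorem B under additional hypotheses [S1, Theorem 7.3]: $\Theta$ is compact, $RT_\gamma=\operatorname{Int}(T_\gamma)$ for all $\gamma<\alpha$, and $\mathcal P(T)$ is free for $T\in\Theta\setminus\Theta_1$ as well. (The freeness hypothesis is misprinted there with $\mathcal P(\operatorname{Int}(T))$; the proof uses $\mathcal P(T)$.) For $\alpha=1$ our hypothesis is vacuous. So Theorem B also contains the theorem on *weak Jaffard families*, those for which $\Theta_1$ is a singleton [S1, Theorem 6.4].

The proof in [S1] has three stages.

1. The Jaffard case compares two exact sequences by the snake lemma. One rests on a localization criterion, a star operation, and a check of invertibility at the maximal ideals of $\operatorname{Int}(D)$. The other rests on an earlier decomposition of the group of invertible ideals of $D$.
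2. The weak Jaffard case uses the first stage, lattices of Jaffard overrings, the structure theory of [S4], two more exact sequences and another snake lemma.
3. The pre-Jaffard case is a transfinite induction whose successor step uses the second stage and a third snake lemma.

The later paper [S2] adapts these proofs to more general algebras, and [S3] abstracts the transfinite argument for groups of invertible ideals. I know of no other proof.

### What is new

The contribution is a simpler proof; the weaker hypotheses in Theorem B are a by-product. There are two simplifications.

- We replace the quotient $\mathcal P(D)$ by a group of actual ideals. Injectivity in Theorem A becomes the identity $I=\bigcap_T IT$, and preimages are given by intersections. No auxiliary relative Picard groups or diagrams are needed.
- We remove single overrings instead of whole layers of the derived sequence. Each step is then the same two-ring lemma that proves Theorem A, so the weak Jaffard stage disappears.

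The proofs of Theorems A and B use only elementary facts on flat modules and invertible ideals. They use no result from [S1]–[S4] and no prior result on integer-valued polynomials.

Several ingredients have antecedents. Representatives with $IK=K[X]$ are standard [CC, Remark VIII.1.5]. Normalizing at $0$ is the familiar rigidification of a line bundle along a section, and [S2] observes that evaluation splits off $\operatorname{Pic}(D)$. Complementary overrings go back to Matlis [Ml], and two-element Jaffard families are used in [S1]. The descent at limit ordinals and the chain of kernels in Section 4 follow the pattern of [S1, Sections 5 and 7] and [S3].

## 2. Three lemmas

All products of modules are taken inside $K(X)$, and "invertible ideal" means invertible fractional ideal. Write $(M:_Af)=\{a\in A:af\in M\}$.

Let $A\subseteq B$ be overrings with $B$ flat over $A$. Let $M,N$ be $A$-submodules of $K[X]$, and let $f\in K[X]$. Then $M\otimes_AB=MB$, and
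$$(M\cap N)B=MB\cap NB,\qquad (M:_Af)B=(MB:_Bf). \tag{1}$$
The first identity is [Mt, Theorem 7.4], and the second is its case $N=Af$.

If $\Theta$ is admissible, it follows that
$$M=\bigcap_{T\in\Theta}MT\qquad\text{for every $D$-submodule }M\subseteq K[X]. \tag{2}$$
Indeed, if $f$ lies in every $MT$, then $1\in(M:_Df)T$ for every $T$ by (1). Completeness gives $1\in(M:_Df)$.

### Normalized ideals

For $M\subseteq K[X]$, put $M(0)=\{f(0):f\in M\}$. This operation respects products of modules. Every overring $A$ satisfies $(RA)K=K[X]$ and $(RA)(0)=A$.

If $I$ is an invertible ideal of $RA$ with $IK=K[X]$, then also $I^{-1}K=K[X]$, and $I(0)\,I^{-1}(0)=A$. Hence the *normalized ideals*
$$G(A)=\{I\text{ an invertible ideal of }RA:\ IK=K[X],\ I(0)=A\}$$
form a group with identity $RA$. For $A\subseteq B$, extension $I\mapsto IB$ is a homomorphism $G(A)\to G(B)$. Its kernel is described by
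$$IB=RB\iff 1\in IB\ \text{ and }\ 1\in I^{-1}B, \tag{3}$$
since the two conditions on the right say that $RB\subseteq IB$ and $IB\subseteq RB$.

**Lemma 1 (normal form).** *For every overring $A$, the homomorphism*
$$\operatorname{Pic}(A)\times G(A)\to\operatorname{Pic}(RA),\qquad([\mathfrak a],I)\mapsto[\mathfrak aI],$$
*is an isomorphism. Hence $G(A)\cong\mathcal P(D,A)$, compatibly with extension.*

*Proof.* Since $K[X]$ is a principal ideal domain, each class in $\operatorname{Pic}(RA)$ contains an ideal $J$ with $JK=K[X]$. Then $\mathfrak a=J(0)$ is an invertible ideal of $A$, and $\mathfrak a^{-1}J\in G(A)$. So the map is surjective.

Suppose $\mathfrak aI=fRA$ with $f\in K(X)^\times$. Multiplying by $K$ gives $K[X]=fK[X]$, so $f\in K^\times$. Evaluating at $0$ gives $\mathfrak a=fA$, and hence $I=RA$. So the map is injective. ∎

### Gluing

Call overrings $B,C$ *complementary over $A$* if $B\cap C=A$ and $B+C=K$. In that case $BC=K$ too.

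**Lemma 2 (gluing).** *If $B,C$ are complementary over $A$, then extension*
$$G(A)\to G(B)\times G(C)$$
*is an isomorphism, with inverse $(I,J)\mapsto I\cap J$.*

*Proof.* The diagonal and difference maps form an exact sequence of $A$-modules
$$0\to A\to B\oplus C\to K\to0 .$$
Its end terms are flat, so $B$ and $C$ are flat over $A$. Tensoring it with an $A$-submodule $M\subseteq K[X]$ gives
$$M=MB\cap MC. \tag{4}$$
In particular, extension is injective.

Let $I\in G(B)$ and $J\in G(C)$, and consider the $RA$-modules $H=I\cap J$ and $H'=I^{-1}\cap J^{-1}$. Since $JB=JCB=JK=K[X]$, (1) gives $HB=I$. In the same way $HC=J$, $H'B=I^{-1}$ and $H'C=J^{-1}$. Applying (4) to $HH'$, $RA$ and $H(0)$, we get
$$HH'=RB\cap RC=RA,\qquad H(0)=I(0)\cap J(0)=A .$$
Finally $HK=IK=K[X]$. So $H\in G(A)$, and $H$ extends to $(I,J)$. ∎

**Lemma 3 (complements).** *Let $T$ belong to a Jaffard family $\Theta$ of $D$, and let $T'$ be the intersection of the other members. Then $T,T'$ are complementary over $D$, and $RT=\operatorname{Int}(T)$.*

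*Proof.* Completeness gives $T\cap T'=D$. Any $x\in K$ lies in all members of $\Theta\setminus\{T\}$ except finitely many, say $U_1,\dots,U_n$. Thus
$$xD\cap U_1\cap\dots\cap U_n\subseteq T'.$$
Multiplying by $T$ and using (1) and independence, we get $xT\subseteq T'T$. Hence $T'T=K$. Therefore $(T+T')U=K$ for every $U\in\Theta$, and $T+T'=K$ by (2).

Since $T\cap T'=D$, we have $\operatorname{Int}(T)\cap T'[X]\subseteq R$. Multiplying by $T$ and using (1) gives $\operatorname{Int}(T)\subseteq RT$.

Conversely, let $f\in R$, and choose $0\ne d\in D$ with $df\in D[X]$. We have $T=D+dT$ by (2), since the two sides agree after multiplication by each member of $\Theta$. For $a\in D$ and $t\in T$ we have $f(a+dt)\in f(a)+T=T$. So $f\in\operatorname{Int}(T)$, and $RT\subseteq\operatorname{Int}(T)$. ∎

## 3. Proof of Theorem A

By Lemmas 1 and 3, it suffices to show that $I\mapsto(IT)_T$ is an isomorphism from $G(D)$ onto $\bigoplus_{T\in\Theta}G(T)$.

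*It lands in the direct sum.* Since $IK=I^{-1}K=K[X]$, there is a nonzero $d\in D\cap I\cap I^{-1}$. For all but finitely many $T$, the element $d$ is a unit of $T$, and then $IT=RT$ by (3).

*It is injective*, because $I=\bigcap_TIT$ by (2).

*It is surjective.* Let $T\in\Theta$ and $J\in G(T)$. By Lemmas 2 and 3, $I=J\cap RT'$ belongs to $G(D)$, with $IT=J$ and $IT'=RT'$. Hence $IU=RU$ for all other $U\in\Theta$. So the image contains every summand. ∎

By (2), the inverse isomorphism is $(J_T)_T\mapsto\bigcap_TJ_T$.

## 4. Proof of Theorem B

Enumerate $\Theta\setminus\Theta_\alpha$ without repetition as $(S_i)_{i<\lambda}$, with $\lambda$ an ordinal, listing the layers $\Theta_\gamma\setminus\Theta_{\gamma+1}$ in increasing order of $\gamma$. For $i\le\lambda$ put
$$D_i=\bigcap\bigl(\Theta\setminus\{S_j:j<i\}\bigr).$$
This is an increasing chain from $D_0=D$ to $D_\lambda=T_\alpha$. Let $\pi_i:G(D)\to G(D_i)$ be the extension map.

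We have $RS_i=\operatorname{Int}(S_i)$, by Lemma 3 if $S_i\notin\Theta_1$ and by hypothesis otherwise. So $G(S_i)\cong\mathcal P(S_i)$. By Lemma 1, it suffices to prove that $\pi_\lambda$ is onto, with kernel isomorphic to $\bigoplus_{i<\lambda}G(S_i)$.

**Step 1: the chain.** Let $S_i\in\Theta_\gamma\setminus\Theta_{\gamma+1}$. Lemma 3, applied to the domain $T_\gamma$, gives a ring $C_i$ complementary to $S_i$ over $T_\gamma$. For every other $U\in\Theta_\gamma$, (1) and independence give
$$U=(S_i\cap C_i)U=K\cap C_iU\supseteq C_i .$$
All members of $\Theta\setminus\Theta_\gamma$ precede $S_i$, so $C_i\subseteq D_{i+1}$. Hence $S_i$ and $D_{i+1}$ are complementary over $D_i$, and Lemma 2 gives
$$G(D_i)\cong G(S_i)\times G(D_{i+1}). \tag{5}$$

If $i$ is a limit ordinal, then
$$D_i=\bigcup_{j<i}D_j. \tag{6}$$
Indeed, call the union $E$. For $j<i$ we have $ES_j\supseteq D_{j+1}S_j=K$, while $ET=T$ for every other $T\in\Theta$. So $E=D_i$ by (2).

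**Step 2: each $\pi_i$ is onto.** We use induction on $i$. The case $i=0$ is trivial, and the successor case follows from (5).

Let $i$ be a limit ordinal and $I\in G(D_i)$. Write $1=\sum_{k=1}^nf_kg_k$ with $f_k\in I$ and $g_k\in I^{-1}$. Then the $f_k$ generate $I$. By (6), there is $j<i$ such that
$$f_kg_l\in RD_j\quad\text{and}\quad f_k(0),\,g_k(0)\in D_j\qquad\text{for all }k,l.$$
So $H=\sum_kf_kRD_j$ is invertible, with inverse $\sum_kg_kRD_j$. We have $HD_i=I$, hence $HK=K[X]$. Also $H(0)=D_j$, because $\sum_kf_k(0)g_k(0)=1$. Thus $H\in G(D_j)$. By induction $H$ comes from $G(D)$, and therefore so does $I$.

**Step 3: the kernel.** The groups $L_i=\ker\pi_i$ increase with $i$, and $L_0$ is trivial. By (3) and (6), $L_i=\bigcup_{j<i}L_j$ at limit ordinals. By (5) and Step 2, the map
$$L_{i+1}\to G(S_i),\qquad I\mapsto IS_i,$$
is onto with kernel $L_i$.

This map splits. If $S_i\in\Theta_1$, then $G(S_i)$ is free by hypothesis. Otherwise $S_i$ and $C_i$ are complementary over $D$ itself. In that case Lemma 2 gives the section $J\mapsto J\cap RC_i$, which takes values in $L_{i+1}$ because $C_i\subseteq D_{i+1}$.

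So we can choose subgroups $F_i\cong G(S_i)$ with $L_{i+1}=L_i\oplus F_i$. By induction, $L_i=\bigoplus_{j<i}F_j$ for all $i\le\lambda$. The case $i=\lambda$ gives the exact sequence. The last assertion of the theorem holds because $G(K)$ is trivial. ∎

## 5. Related results

For completeness we recover three further results of [S1]. None of them was used above.

**Corollary 4** ([S1, Theorem 4.4]). *Let $\Theta$ be a Jaffard family, and let $\operatorname{Pic}(D,\Theta)$ be the kernel of $\operatorname{Pic}(D)\to\prod_T\operatorname{Pic}(T)$. There is an exact sequence*
$$0\to\operatorname{Pic}(D,\Theta)\to\operatorname{Pic}(\operatorname{Int}(D))\to\bigoplus_{T\in\Theta}\operatorname{Pic}(\operatorname{Int}(T))\to0 .$$

*Proof.* By Lemmas 1 and 3, the extension map is the product of $\operatorname{Pic}(D)\to\prod_T\operatorname{Pic}(T)$ and the isomorphism of Section 3. It remains to see that the first of these has image $\bigoplus_T\operatorname{Pic}(T)$.

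In Lemma 2 and the three steps of Section 3, replace $R$ by $D$ and $K[X]$ by $K$, and omit the condition at $0$. The same arguments show that extension identifies the group of invertible ideals of $D$ with the direct sum of those of the rings $T$. Now pass to ideal classes. ∎

A domain is *almost Dedekind* if its localizations at maximal ideals are discrete valuation rings. To verify the freeness hypothesis for such domains, we use the same classical fact as [S1]: if $V$ is a discrete valuation ring, then $\mathcal P(V)=\operatorname{Pic}(\operatorname{Int}(V))$ is a free abelian group (see [CC, Chapter VIII]).

The *inverse topology* on $\operatorname{Max}(D)$ has as basic open sets the sets $\{M:M\supseteq\mathfrak a\}$ with $\mathfrak a$ a finitely generated ideal. A space is *scattered* if every nonempty subspace has an isolated point.

**Corollary 5** ([S1, Corollary 7.6]). *Let $D$ be almost Dedekind, with $\operatorname{Max}(D)$ scattered in the inverse topology. If $RD_M=\operatorname{Int}(D_M)$ for every maximal ideal $M$, then*
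$$\mathcal P(D)\cong\bigoplus_M\mathcal P(D_M),\qquad
\operatorname{Pic}(\operatorname{Int}(D))\cong\operatorname{Pic}(D)\oplus\bigoplus_M\operatorname{Pic}(\operatorname{Int}(D_M)).$$

*Proof.* The family $\Theta=\{D_M\}$ is admissible, since $D$ is one-dimensional. By Theorem B and Lemma 1, we need only show that some $\Theta_\alpha$ is empty. For this it suffices to show that $\Theta_{\gamma+1}\ne\Theta_\gamma$ whenever $\Theta_\gamma\neq\emptyset$.

Choose $M$ isolated in $\{N:D_N\in\Theta_\gamma\}$. There is a finitely generated ideal $\mathfrak a$ contained in $M$ and in no other member of this set. After adjoining a nonzero element of $M$, we may assume that $\mathfrak a$ is nonzero, and hence invertible.

The ring $C=\bigcap(\Theta_\gamma\setminus\{D_M\})$ contains $\mathfrak a^{-n}$ for all $n$, so $CD_M=K$. By (2), $C+D_M=K$. Thus $D_M$ and $C$ are complementary over $T_\gamma$. By the first paragraph of the proof of Lemma 2, $\{D_M,C\}\setminus\{K\}$ is a Jaffard family of $T_\gamma$. Hence $D_M\notin\Theta_{\gamma+1}$. ∎

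**Proposition 6** ([S1, Theorem 3.5]). *For a flat overring $T$, we have $RT=\operatorname{Int}(T)$ if and only if*
$$(D:_Df(D))T=(T:_Tf(D)T)\qquad\text{for all }f\in K[X].$$

*Proof.* We first show that $f(D)\subseteq T$ implies $f(T)\subseteq T$, by induction on $n=\deg f$, as in [CC, Theorem I.2.1]. This is clear for constants. Let $t\in T$ and $s\in(D:_Dt)$. The polynomial $g=s^nf(X)-f(sX)$ has smaller degree and maps $D$ into $T$. Hence $s^nf(t)=g(t)+f(st)\in T$. By (1), these elements $s$ generate the unit ideal of $T$, and so do their $n$th powers. Thus $f(t)\in T$.

It follows that, for every $f\in K[X]$, the right side of the stated identity is $(\operatorname{Int}(T):_Tf)$. By (1), the left side is $(R:_Df)T=(RT:_Tf)$. A $T$-submodule $M\subseteq K[X]$ is determined by the ideals $(M:_Tf)$, since $f\in M$ exactly when $1\in(M:_Tf)$. The equivalence follows. ∎
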